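# Power-law density of states in metallic carbon nanotubes with weak bond disorder

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the density of states of carbon nanotubes in the tight binding model with Gaussian bond or site disorder. In every metallic nanotube, arbitrarily weak bond disorder makes the density of states diverge at the Fermi energy as a power law. For disorder strength $t_s$ and hopping integral $t$, the exponent is $\kappa(t_s/t)^2+O((t_s/t)^4)$, with $\kappa\ge 1/12$ for all chiralities. We obtain $\kappa$ in closed form for armchair tubes; for the (5,5) tube it is about 0.654. The power law replaces the logarithm predicted for wires with an even number of channels. In semiconducting tubes any such exponent is exponentially small in $(t/t_s)^2$. Site disorder cuts off the divergence, and we estimate the height of the remaining peak.

## 1. Introduction

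A single wall $(n,m)$ nanotube is metallic in the nearest neighbor model when $n-m$ is divisible by three, and semiconducting otherwise [1]. Harigaya [2] diagonalized disordered (5,5) and (10,0) tubes. Strong bond disorder produced a sharp peak in the density of states (DOS) at the Fermi energy in both tubes, while site disorder did not. At weak disorder the DOS of the metallic tube appeared flat. He suggested that the peak is related to the singularity of a random chain [3,4], and that it might survive weak site disorder.

The closest later theory is that of Brouwer, Mudry and Furusaki [5] and Titov *et al.* [6]. Their Fokker–Planck equations, valid to leading order in the disorder, give a DOS proportional to $|\ln E|$ for real, unstaggered hopping and an even number of channels. A metallic nanotube has two channels. Staggered hopping gives power laws [5], and power laws due to rare regions are also known in superconducting wires [7]. Rigorous asymptotics have been obtained for single-channel chains [8–10]. A thin nanotube with other types of disorder was studied numerically in [11].

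The purpose of this paper is to determine the singularity in the lattice model of [2] at weak disorder, for every metallic tube and with proof. At leading order these tubes lie exactly on the border between a finite and a power-law divergent DOS. We show that the next order always falls on the divergent side. The peak therefore needs no threshold disorder, and the logarithmic law does not hold as $E\to0$. This is so even in armchair tubes, where a mirror symmetry forbids any effective staggering.

## 2. Model

We omit spin and set $t=1$. The Hamiltonian is

$$H=-\sum_e(1+\delta_e)\big(|a_e\rangle\langle b_e|+{\rm h.c.}\big)+\sum_i\delta U_i\,|i\rangle\langle i| .$$

The bond $e$ joins the site $a_e$ of sublattice A to the site $b_e$ of sublattice B. Here $\delta_e=\sigma\xi_e$, with $\sigma=t_s/t$ and independent standard Gaussians $\xi_e$. The $\delta U_i$ are independent centered Gaussians of standard deviation $U_s$. The fraction of states in $[-E,E]$ is

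$$N(E)=\mathbb E\,\langle i|1_{[-E,E]}(H)|i\rangle ,$$

so $N(E)/2E$ is the DOS averaged over this window. We write $D=D_0+\delta$ for the hopping matrix from A to B, with $D(b_e,a_e)=1+\delta_e$.

In axial and circumferential coordinates the bond vectors are

$$d_j=(\alpha_j,\beta_j)=(\cos\varphi_j,\sin\varphi_j),\qquad\varphi_j=\theta+2\pi j/3,\qquad j=1,2,3 .$$

The B sites form the lattice generated by the $d_i-d_j$, and $b$ is joined to $b+d_j$. Points differing by $C_h=n(d_1-d_3)+m(d_2-d_3)$ are identified. We have $|C_h|=\sqrt3/\lambda$, where $\lambda=(n^2+nm+m^2)^{-1/2}$.

The allowed wave vectors, $k\cdot C_h\in2\pi\mathbb Z$, form closed lines in the Brillouin zone. The average over them is

$$\langle F\rangle=\frac{3\lambda}{4\pi}\sum_{\rm lines}\int F\,dk_\parallel .$$

If $F$ has poles on the lines, $\langle F\rangle_+$ passes below them, $\langle F\rangle_-$ passes above them, and $\langle F\rangle$ is the mean of the two.

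Put $X_j=e^{ik\cdot d_j}$ and $P(k)=\sum_jX_j$. The zeros of $P$ are $\pm K$, where $X_j=\omega^{\pm j}$ and $\omega=e^{2\pi i/3}$. They are allowed exactly when the tube is metallic.

We divide the tube into cells $x\in\mathbb Z$ using an axial lattice translation, chosen in the metallic case so that $e^{iK\cdot r}$ is periodic. A cell contains $\nu$ sites of B with their $3\nu$ bonds, and each A site $b+d_1$ is assigned to the cell of $b$. Constants $c,C,\gamma>0$ depend only on the tube, and $C_\sigma$ may also depend on $\sigma$.

## 3. Bond disorder effects

In this section $U_s=0$. Define

$$y_j=X_j^3,\qquad\Delta=3-\sum_jy_j,\qquad q_j=\frac{1-y_j}{\Delta},$$

$$\kappa_0=\Big\langle\frac16+\frac23\sum_j\beta_j^2q_j-\Big(\sum_j\beta_jq_j\Big)^2\Big\rangle. \tag{1}$$

**Theorem 1.** For every metallic tube there is a constant $\kappa\ge\kappa_0\ge1/12$ with the following property. For each sufficiently small $\sigma>0$, and all sufficiently small $E>0$,

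$$E^{\,1-\kappa\sigma^2+C\sigma^4}\le N(E)\le E^{\,1-\kappa\sigma^2-C\sigma^4}. \tag{2}$$

For wide tubes, $\kappa_0=\frac{\sqrt3}{2\pi}\ln(1/\lambda)+O(1)$. For the armchair tube $(n,n)$,

$$\kappa=\kappa_0=\frac1{12}+\frac1n\sum_{y^n=1,\ y\ne1}\frac{2(1-y)+\frac94\,y(3-y)/(4-y)}{\sqrt{(3-y)^2-4/y}}, \tag{3}$$

where the square root has positive real part.

For $n=5$, Eq. (3) gives $\kappa\simeq\frac1{12}+\frac25(0.9014+0.5265)\simeq0.654$.

**Theorem 2.** For every semiconducting tube and sufficiently small $\sigma>0$, we have $N(E)\le E^{\,1-\exp(-c/\sigma^2)}$ for all sufficiently small $E$.

We first reduce the metallic tube to a product of $2\times2$ matrices (Sec. 3.1). We then compute the growth of its moments to order $\sigma^4$ (Secs. 3.2–3.4), and convert this into bounds on $N(E)$ (Secs. 3.5 and 3.6).

### 3.1 The two conducting channels

The clean Green functions $G_\pm(a,b)=\langle e^{ik\cdot(a-b)}/P\rangle_\pm$ are bounded inverses of $D_0$. The function $G_+$ decays exponentially when $a$ is far to the left of $b$, and $G_-$ does so when $a$ is far to the right. Since $\partial_\parallel P(K)=\frac{3i}2e^{-i\theta}$, the residues give

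$$G_+-G_-=\zeta+\bar\zeta=UV,\qquad\zeta(a-b)=\lambda e^{i\theta+iK\cdot(a-b)} .$$

Here we identify $\mathbb R^2$ with $\mathbb C$, and set $U(a)u={\rm Re}(ue^{iK\cdot a})$ and $V(b)=2\lambda e^{i\theta-iK\cdot b}$. We also use $G_K=G_+-\zeta$, whose contour passes above $K$ and below $-K$.

Let $\delta$ be supported in cells $1,\dots,L$, with all $|\delta_e|\le\varepsilon$ and $\varepsilon$ small. For small $\gamma$ the Neumann series for $\mathcal G_\pm=(1+G_\pm\delta)^{-1}G_\pm$ converges and gives

$$|\mathcal G_\pm(a,b)|\le Ce^{\pm2\gamma r-\gamma|r|},\qquad r=x(a)-x(b), \tag{4}$$

where $x(\cdot)$ is the cell index. Define

$$\Psi=(1+G_+\delta)^{-1}U,\qquad\Phi=V(1+\delta G_+)^{-1},\qquad M=1-V\delta\Psi .$$

Then $D\Psi=0$, and $M$ is the real $2\times2$ transfer matrix of the conducting channels. From $G_-=G_+-UV$ we get

$$\Psi=(1+G_-\delta)^{-1}UM,\qquad\Phi=MV(1+\delta G_-)^{-1}. \tag{5}$$

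Let $\delta_x$, $\delta_{\le x}$, etc. denote restrictions of $\delta$ to the indicated cells. Write $M_x$ for the matrix $M$ of $\delta_{\le x}$, and put $S_x=M_xM_{x-1}^{-1}$.

**Lemma 1.** (i) $S_x$ is a power series in $\delta_{\le x}$ with constant term 1. Its terms of order $p\geq1$ that involve a cell at distance at least $r$ from $x$ have total size at most $(C\varepsilon)^pe^{-\gamma r}$.

(ii) For $a$ and $b$ within two cells of $x$,

$$\Psi(a)=\big(U(a)+O(\varepsilon)\big)M_x,\qquad\Phi(b)=M_LM_x^{-1}\big(V(b)+O(\varepsilon)\big).$$

*Proof.* The resolvent identity and (5) give

$$S_x=1-V(1+\delta_{\le x}G_+)^{-1}\,\delta_x\,(1+G_-\delta_{<x})^{-1}U. \tag{6}$$

Expand both inverses and use (4) for the clean kernels. Along each chain the factors $e^{\pm2\gamma r}$ telescope to at most a constant, and the factors $e^{-\gamma|r|}$ give (i).

Let $\mathcal G'_\pm$ be the Green functions for $\delta_{\le x}$. The same identities give

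$$\Psi=(1-\mathcal G_+\delta_{>x})(1-\mathcal G'_-\delta_{\le x})\,UM_x,$$

$$\Phi=M_LM_x^{-1}\,V(1-\delta_{\le x}\mathcal G'_+)(1-\delta_{>x}\mathcal G_-).$$

Near cell $x$, every kernel here is used in its decaying direction. This proves (ii). ∎

Write $Mu=\mathcal Au+\mathcal B\bar u$, and put $\ell_\tau=\ln\det(1+G_\tau\delta)$ for $\tau=+,-,K$. The determinant formula for finite rank perturbations gives $\ln\mathcal A=\ell_K-\ell_+$ and

$$w:=\ln\det M=\ell_--\ell_+,\qquad z:=\ln\frac{|\mathcal A|^2}{\det M}=2\,{\rm Re}\,\ell_K-\ell_+-\ell_- . \tag{7}$$

The first order terms are

$$\mathcal A_1=-\lambda\sum_e\delta_ee^{i\varphi_e},\qquad\mathcal B_1=-\lambda\sum_e\delta_ee^{i\theta-iK\cdot(a_e+b_e)} .$$

We have $\sum_j\omega^{2j}=0$, and $\sum_be^{2iK\cdot b}=0$ over a cell. Hence $\mathcal A_1$ and $\mathcal B_1$ are independent circular complex Gaussians. Each has mean square $2v\sigma^2$ per cell, where $v=\frac32\nu\lambda^2$. The second sum also shows that the second order term of $\mathcal B$ has mean zero.

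### 3.2 Growth of moments

For a matrix $S$ and a unit vector $u$, put

$$W_1(S,u)=\frac{\det S}{|Su|},\qquad W_2(S,u)=\frac1{|Su|} .$$

These weights multiply along a matrix product. Let $\mathbb E_R$ denote the average conditioned on all $|\xi_e|\le R$. Until the proof of Theorem 2 we take $R=\ln(1/\sigma)$.

**Lemma 2.** For $i=1,2$ there are functions $f_i(s)=\sigma^2f_i^{(2)}(s)+\sigma^4f_i^{(4)}(s)$, smooth on $0\le s\le1$, such that

$$\tfrac12e^{L(f_i(s)-C\sigma^6)}\le\mathbb E_R\big[W_i(M_{x+L}M_x^{-1},u)^s\,\big|\,\delta_{\le x}\big]\le2e^{L(f_i(s)+C\sigma^6)} \tag{8}$$

for small $\sigma$ and all $x,L,u,s$.

Moreover, let $F_L$ be the average of $W_i(M_L,u)^s$ over the direction of $u$ and over the disorder, expanded in $\sigma$ with Gaussian moments. Through order $\sigma^4$, the coefficients of $\ln F_L-Lf_i(s)$ are bounded in $L$.

*Proof.* We construct an approximate eigenfunction, in the spirit of [12]. Let $\vartheta$ be the angle of the current vector and $\xi$ the variables of the cells already passed. Define

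$$(\mathcal Th)(\vartheta,\xi)=\mathbb E\big[W_i(S,e^{i\vartheta})^s\,h(\vartheta',\xi')\big].$$

Here $S$ is the matrix of the next cell, the average is over that cell, $\vartheta'=\arg(Se^{i\vartheta})$, and $\xi'$ is $\xi$ with the new cell appended. Expand $\mathcal T=\sum_p\sigma^p\mathcal T_p$ using Gaussian moments.

We work with trigonometric polynomials in $\vartheta$ whose coefficients are series of bounded degree in $\xi$. The series must be absolutely summable with weight $e^{\gamma r/2}$, where $r$ is the distance to the oldest variable of a monomial. By Lemma 1(i), each $\mathcal T_p$ preserves this class.

The operator $\mathcal T_0$ appends a cell and averages over it. Thus $\mathcal T_0^kh$ converges exponentially to the full Gaussian average $\bar h(\vartheta)$. Consequently $(1-\mathcal T_0)h=g$ is solvable exactly when $\bar g=0$, and it then determines $h-\bar h$.

If $g$ depends only on $\vartheta$, Eq. (6) and the last paragraph of Sec. 3.1 give

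$$\mathcal T_1g=0,\qquad\mathcal T_2g=\mathcal Lg:=vg''+v_1g'+\Lambda_2g,$$

with real coefficients independent of $\vartheta$.

We solve $\mathcal Th=\Lambda h$ in formal series, with $h_0=\Lambda_0=1$ and $\int\bar h_j\,d\vartheta=0$ for $j\ge1$. At order $j$,

$$(1-\mathcal T_0)h_j=\sum_{p=1}^j(\mathcal T_p-\Lambda_p)h_{j-p} .$$

We have $\Lambda_1=0$. Since $\mathcal T_1\bar h_{j-2}=0$, the function $h_{j-1}-\bar h_{j-1}$ does not depend on $\bar h_{j-2}$. For $j\ge3$ the solvability condition is therefore

$$(\mathcal L-\Lambda_2)\bar h_{j-2}=\Lambda_j+\text{known terms}.$$

Its zeroth Fourier mode fixes $\Lambda_j$. The other modes fix $\bar h_{j-2}$, because $v>0$. The symmetry $\xi\to-\xi$ makes $\Lambda_j$ and $\bar h_j$ vanish for odd $j$. In particular $h_1=0$, and $h_2$ depends only on $\vartheta$. We define $f_i$ as $\ln\Lambda$ through order $\sigma^4$.

For $|\xi_e|\le R$, the integrand of $\mathcal Th_j$ is analytic in $\sigma$ on a disc of radius $c/R$, where it is $O(R^C)$. The truncated moments differ from the Gaussian ones by less than any power of $\sigma$. So $h=\sum_{j\le7}\sigma^jh_j=1+o(1)$ satisfies $\mathcal Th=e^{f_i+O(\sigma^6)}h$ uniformly under $\mathbb E_R$. Iteration gives (8).

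Finally, average the formal identity $\mathcal T^Lh=\Lambda^Lh$ over $\vartheta$ at $\xi=0$. The term $h_0$ gives $F_L$. The term $\mathcal T^Lh_2=h_2+\sigma^2L\mathcal Lh_2+\cdots$ averages to zero through order $\sigma^2$. The coefficients needed from $h_3$ and $h_4$ are bounded in $L$, because $\mathcal T_0^kh_3\to0$ exponentially and $\mathcal T_0^Lh_4$ converges. ∎

### 3.3 Expansion to fourth order

**The angular average.** Averaged over the direction of $u$,

$$|Mu|^{-s}\ \to\ |\mathcal A|^{-s}\Big(1+\frac{s^2}4\Big|\frac{\mathcal B}{\mathcal A}\Big|^2+\frac{s^2(s+2)^2}{64}\Big|\frac{\mathcal B}{\mathcal A}\Big|^4+\cdots\Big),$$

and $|\mathcal B/\mathcal A|^2=1-e^{-z}$. The logarithm of the angular average of $W_i^s$ is thus

$$\pm\frac{sw}2-\frac{sz}2+\frac{s^2z}4+O(z^2),\qquad\text{and at }s=1,\qquad\pm\frac w2-\frac z4-\frac{z^2}{64}+O(z^3). \tag{9}$$

The upper sign belongs to $i=1$.

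**Zone averages.** Put $P_\pm=P(k\pm K)$. Since $X_1X_2X_3=1$,

$$PP_+P_-=\sum_jy_j-3X_1X_2X_3=-\Delta,\qquad P^3+P_+^3+P_-^3=3\sum_jy_j+18. \tag{10}$$

The average $\langle\cdot\rangle$ is invariant under $k\to k+K$, which permutes $P,P_+,P_-$. Differentiating $\ln(PP_+P_-)$ with respect to $\ln X_j$ therefore gives

$$p_j:=\langle X_j/P\rangle=\langle q_j\rangle .$$

Clearly $\sum_jp_j=1$. Also $\sum_j\alpha_jp_j=0$. Indeed, $3i\sum_j\alpha_jq_j=\partial_\parallel\ln\Delta$, and $\Delta$ has nonnegative real part and only double zeros on the lines. Hence $p_j=\frac13+\mu\beta_j$ for some real $\mu$. The values $p^\tau_j=G_\tau(b+d_j,b)$ are

$$p^\pm=p\pm\lambda\alpha,\qquad p^K=p-i\lambda\beta .$$

**Second order.** At order $\sigma^2$,

$$\mathbb Ew=2\sigma^2\nu L\lambda\sum_j\alpha_jp_j=0,\qquad{\rm Var}\,w=4v\sigma^2L,\qquad\mathbb Ez=2v\sigma^2L .$$

By (9) and Lemma 2,

$$f_1^{(2)}(s)=f_2^{(2)}(s)=v\,s(s-1). \tag{11}$$

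The zero at $s=1$ is the borderline case mentioned in the Introduction. We define

$$\kappa=\max_{i=1,2}f_i^{(4)}(1)/v. \tag{12}$$

We now show that the *mean* of these two numbers is $\kappa_0$.

**Fourth order.** Add the cumulant expansions of (9) at $s=1$ for the two signs. The terms $-\mathbb Ez^2/32$ and ${\rm Var}\,z/16$ cancel at order $\sigma^4$, because $z=|\mathcal B_1|^2+\cdots$ is an exponential variable at leading order. The cumulants of $(w,w,z)$ and $(w,w,w,w)$ vanish at this order, because $\mathcal A_1$ is Gaussian and independent of $\mathcal B_1$. Therefore

$$f_1^{(4)}(1)+f_2^{(4)}(1)=\lim_{L\to\infty}\frac1L\,[\sigma^4]\Big(\tfrac14{\rm Var}\,w-\tfrac12\mathbb Ez\Big), \tag{13}$$

where $[\sigma^4]$ denotes the coefficient of $\sigma^4$.

Let $Q^\tau_{ef}=G_\tau(a_e,b_f)G_\tau(a_f,b_e)$. Wick's theorem applied to ${\rm tr}\ln(1+G_\tau\delta)$ gives

$$[\sigma^4]\,\mathbb E\ell_\tau=-\tfrac14\sum_{e,f}\big[(Q^\tau_{ef})^2+2p^\tau_eQ^\tau_{ef}p^\tau_f\big],$$

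$$[\sigma^4]\,{\rm Var}\,w=\sum_{e,f}\big[\tfrac12(Q^+_{ef}-Q^-_{ef})^2+2(p_e^+-p_e^-)(Q^+_{ef}p^+_f-Q^-_{ef}p^-_f)\big].$$

So (13) equals $\nu(I_1+I_2)$, where, with sums taken per B site,

$$I_1=\tfrac14\sum_{e,f}\big[{\rm Re}(Q^K_{ef})^2-Q^+_{ef}Q^-_{ef}\big],$$

$$I_2=\lambda\,\alpha\cdot(Q^+p^+-Q^-p^-)+\tfrac14\big[2\,{\rm Re}\,p^K\!\cdot Q^Kp^K-p^+\!\cdot Q^+p^+-p^-\!\cdot Q^-p^-\big].$$

**Evaluation of $I_2$.** By Parseval's identity, $Q^\tau$ acts here as the $3\times3$ matrix $\langle X_iX_j/P^2\rangle_\tau$. For $\tau=K$ the lattice sum has a tail proportional to $e^{\pm2iK\cdot(b_e-b_f)}$. This tail sums to zero over a cell, so the sum per site equals its Abel limit, which is again the contour integral.

For a three-component vector $\eta$, let $\partial_\eta=\sum_j\eta_jX_j\,\partial/\partial X_j$. Then

$$\sum_j\eta_j\eta'_jp^\tau_j-\eta\cdot Q^\tau\eta'=\langle\partial_\eta\partial_{\eta'}\ln P\rangle_\tau. \tag{14}$$

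The right side vanishes for $\eta=(1,1,1)$ by homogeneity. It also vanishes for $\eta=\alpha$, since $\partial_\alpha$ differentiates along the contour. Only $\chi_\tau=\langle\partial_\beta^2\ln P\rangle_\tau$ remains. Put $\chi=\frac12(\chi_++\chi_-)$.

Near $K$, with $\varsigma=i(k-K)_\parallel$ and up to a common factor,

$$P=\tfrac32\varsigma+\tfrac38e^{3i\theta}\varsigma^2+\cdots,\quad\partial_\beta P=\tfrac{3i}2\big(1-\tfrac12e^{3i\theta}\varsigma\big)+\cdots,\quad\partial^2_\beta P=-\tfrac34e^{3i\theta}+\cdots .$$

Thus $\partial_\beta^2\ln P=\varsigma^{-2}-2e^{3i\theta}\varsigma^{-1}+\cdots$. This gives $\chi_+-\chi_K=-3\lambda e^{3i\theta}$, and hence $\chi_K=\chi+3i\lambda\sin3\theta$.

Using (14) and $\sum_j\alpha_j^2\beta_j=\frac34\sin3\theta$, the first term of $I_2$ is

$$4\lambda^2\sum_j\alpha_j^2p_j=\lambda^2(2+3\mu\sin3\theta).$$

The square bracket in $I_2$ is

$$-6\lambda^2+2\chi\mu^2-2\,{\rm Re}\big[\chi_K(\mu-i\lambda)^2\big]=\lambda^2(-6+2\chi-12\mu\sin3\theta).$$

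Hence

$$I_2=\tfrac12\lambda^2(1+\chi). \tag{15}$$

**Evaluation of $I_1$.** Write $G_\pm=g\pm{\rm Re}\,\zeta$ and $G_K=g-i\,{\rm Im}\,\zeta$. Let unprimed functions have argument $a_e-b_f$ and primed ones $a_f-b_e$. Then

$${\rm Re}(Q^K)^2-Q^+Q^-=\big(g^2-\tfrac{\lambda^2}2\big){\rm Re}\,\zeta'^2+\big(g'^2-\tfrac{\lambda^2}2\big){\rm Re}\,\zeta^2-4gg'\,{\rm Im}\,\zeta\,{\rm Im}\,\zeta' .$$

The first two terms vanish on summing over the three bonds at $b_f$ and at $b_e$, respectively. So

$$I_1=-\sum_r\Gamma(r)\Gamma(-r),\qquad\Gamma(r)=\sum_j(g\,{\rm Im}\,\zeta)(r+d_j).$$

The Fourier transform of $\Gamma$ is $\frac\lambda{2i}P\,(e^{i\theta}/P_--e^{-i\theta}/P_+)$. Its poles cancel, so $\Gamma$ decays exponentially. Apply Parseval's identity and shift $k$ by $\pm K$ in the two squared terms. With (14), we obtain

$$I_1=\frac{\lambda^2}2\Big\langle\Big(\frac{\partial_\alpha P}P\Big)^2-\Big(\frac{\partial_\beta P}P\Big)^2-\frac{P^2}{P_+P_-}\Big\rangle=\frac{\lambda^2}2\Big[1-2\sum_j\beta_j^2p_j+\chi-\Big\langle\frac{P^2}{P_+P_-}\Big\rangle\Big]. \tag{16}$$

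**The sum.** Averaging over the three shifts and using (10),

$$\Big\langle\frac{P^2}{P_+P_-}\Big\rangle=1-9\Big\langle\frac1\Delta\Big\rangle,\qquad\chi=\tfrac13\langle\partial_\beta^2\ln\Delta\rangle=3\Big\langle\sum_j\beta_j^2q_j-\frac3{2\Delta}-\Big(\sum_j\beta_jq_j\Big)^2\Big\rangle .$$

The terms $\langle1/\Delta\rangle$ cancel in the sum of (15) and (16), leaving $I_1+I_2=3\lambda^2\kappa_0$. Thus

$$f_1^{(4)}(1)+f_2^{(4)}(1)=2v\kappa_0,$$

and so $\kappa\ge\kappa_0$.

### 3.4 Positivity and dependence on the tube

For real $k$, the relations $|y_j|=1$ and $y_1y_2y_3=1$ imply

$$|2-y_2-y_3|^2-|1-y_1|^2=|1-y_2|^2\,|1-y_3|^2\ge0 .$$

This says that $|1-q_1|\ge|q_1|$, that is, ${\rm Re}\,q_1\le\frac12$. The same holds for $q_2$ and $q_3$. Since $\sum_jq_j=1$, the numbers $r_j=1-2\,{\rm Re}\,q_j$ form a probability vector. It follows that

$$\sum_j\beta_j^2\,{\rm Re}\,q_j=\tfrac34-\tfrac12\sum_j\beta_j^2r_j\ge\tfrac14,\qquad\Big|\sum_j\beta_j\,{\rm Re}\,q_j\Big|=\tfrac12\Big|\sum_j\beta_jr_j\Big|\le\tfrac12 .$$

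The sum $\sum_j\beta_jq_j$ has no pole on the allowed lines, because $\sum_j\alpha_j\beta_j=0$. The $q_j$ have at most simple poles. So (1) is the ordinary average of the real part of its integrand, and

$$\kappa_0\ge\frac1{12}+\Big\langle\Big({\rm Im}\sum_j\beta_jq_j\Big)^2\Big\rangle\ge\frac1{12}. \tag{17}$$

The two sides of the first inequality differ by $O(1)$, uniformly in the tube.

At displacement $k$ from each of the three zeros $0,\pm K$ of $\Delta$,

$$\sum_j\beta_jq_j=-\frac{2ik_\perp}{3|k|^2}+O(1).$$

The line $k_\perp=2\pi l/|C_h|$, $l\ne0$, contributes $\sqrt3/(12\pi|l|)+O(\lambda)$ to the average in (17). Summing over $0<|l|\le c/\lambda$ and over the three zeros gives $\kappa_0=\frac{\sqrt3}{2\pi}\ln(1/\lambda)+O(1)$.

In an armchair tube, a mirror perpendicular to the axis preserves the sublattices and exchanges $G_+$ with $G_-$. It sends $(w,z)$ to $(-w,z)$. Hence $f_1=f_2$ and $\kappa=\kappa_0$.

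For these tubes $\beta=\pm(-\frac12,-\frac12,1)$, so (1) becomes $\frac1{12}+\langle2q_3-\frac94q_3^2\rangle$. On each allowed line $y=y_3$ is an $n$th root of unity, and $\Delta=3-y-2y^{-1/2}\cos k'$ with $k'$ uniform. The line $y=1$ has $q_3=0$. On the other lines, $1/\Delta$ and $1/\Delta^2$ have means $1/J$ and $(3-y)/J^3$, where

$$J^2=(3-y)^2-4/y=-(1-y)^2(4-y)/y,\qquad{\rm Re}\,J>0 .$$

This gives (3).

### 3.5 Lower bound on the number of states

Put $s_\pm=1-\kappa\sigma^2\pm C_1\sigma^4$, with $C_1$ large. Because $\kappa>0$, both numbers are less than 1 for small $\sigma$. By (11) and (12), the exponents in (8) satisfy:

- $f_i(s)+C\sigma^6\le-\sigma^6$ for both values of $i$, at $s=s_-$ and at $s=\frac12$;
- $f_i(s_+)-C\sigma^6\ge\sigma^6$ for an index $i$ attaining the maximum in (12).

Fix such an $i$ and let $s=s_+$. Let $Y_1(S)$ be the smaller singular value of $S$, and $Y_2(S)$ the reciprocal of the larger one. Both satisfy $Y_i(SS')\ge Y_i(S)Y_i(S')$. The angular average of $W_i^s$ lies between $Y_i^s$ and $CY_i^s/(1-s)$.

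**A rare stretch.** Work with the law $\mathbb E_R$, and group the cells into blocks of length $\lceil\sigma^{-7}\rceil$. By (8), the value of $Y_i^s$ for a block has conditional mean at least 2. It is also bounded by a constant $C_\sigma$.

Let $Z_k$ be the product of these values over $k$ blocks. Then $2^{-k}Z_k$ is a submartingale. Stop it when $Z_k$ first reaches $E^{-s}$, or at $k_0=\lceil\log_2(2E^{-s})\rceil$. Optional stopping gives

$$1\le C_\sigma E^{-s}\,{\rm Prob}\big(Z_k\ge E^{-s}\text{ for some }k\le k_0\big)+\tfrac12 .$$

So, with probability at least $E^s/2C_\sigma$, we find a stretch with $Y_i\ge1/E$.

**A typical stretch.** By (8) at $s=\frac12$ and Markov's inequality, a stretch of $\lceil4\sigma^{-6}\ln(1/E)\rceil$ cells has $Y_i\le E$ with conditional probability at least $\frac12$.

**A trial state.** For $i=1$, place the typical stretch after the rare one. The first stretch then expands every vector by at least $1/E$, and the second contracts some vector by $E$. For $i=2$, use the opposite order. The first stretch then expands some vector, and the second contracts every vector.

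In both cases there are cells $0<x<x'\le L$, with $L=\lceil C\sigma^{-7}\ln(1/E)\rceil$, and a vector $u\neq0$ such that

$$|u|\le E|M_xu|,\qquad|M_{x'}u|\le E|M_xu| .$$

Restrict the solution $\Psi u$ to the A sites whose three neighbors lie in cells $1,\dots,x'$. By Lemma 1(ii), the resulting state $\psi$ satisfies $\|H\psi\|\le CE\|\psi\|$, whatever the disorder outside the segment.

Under the original Gaussian law, the condition $|\xi_e|\le R$ on all $L$ cells has probability at least $(1-e^{-R^2/2})^{3\nu L}\ge E^{\sigma^4}$. Disjoint segments give trial states for which both the $\psi$ and the $H\psi$ have disjoint supports. The min–max principle and the law of large numbers yield

$$N(CE)\ge\frac{E^{\,s_++\sigma^4}}{C_\sigma L}.$$

This proves the lower bound in (2).

### 3.6 Upper bound, and semiconducting tubes

We use fractional moments of a Green function, following Aizenman and Molchanov [13]. The next lemma is a variant of their decoupling argument. It controls the Gaussian tails.

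**Lemma 3.** Let $\phi$ be a ratio of two real affine functions of a standard Gaussian $\xi$. For $\frac12\le s<1$ and $R\ge1$,

$$\mathbb E|\phi|^s\le(1+\varrho)\,\mathbb E_R|\phi|^s,\qquad\varrho=\frac{Ce^{-R^2/4}}{1-s}.$$

*Proof.* Normalize the coefficient vectors of the numerator and denominator to unit length. The contribution of $|\xi|\le1$ is then at least a positive constant. Put $\xi=\tan\upsilon$. The numerator has modulus at most $1+|\xi|$, and the denominator has modulus at least $|\sin(\upsilon-\upsilon_0)|$ for some $\upsilon_0$. So the contribution of $|\xi|>R$ is at most $Ce^{-R^2/4}/(1-s)$. ∎

Keep the disorder only in cells $1,\dots,L$, and fix a unit vector $u$. Set

$$G=G_+-Uuu^TV,\qquad\mathcal G=(1+G\delta)^{-1}G .$$

The kernel $\mathcal G$ exists almost surely and satisfies $\mathcal G(D_0+\delta)=1$. Each entry is a ratio of affine functions of any single $\delta_e$. In particular $\mathcal G(a_e,b_e)=1/(\delta_e+c_e)$, with $c_e$ independent of $\delta_e$.

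**Bounded disorder.** Suppose first that all $|\xi_e|\le R$. The finite rank resolvent formula gives

$$\mathcal G=\mathcal G_+-\frac{\Psi uu^T\Phi}{u\cdot M_Lu},\qquad\mathcal G_-=\mathcal G_+-\Psi M_L^{-1}\Phi .$$

Let $\Pi_x=M_xuu^TM_LM_x^{-1}/(u\cdot M_Lu)$. This is an oblique projection onto the direction $u_x$ of $M_xu$. For $a$ near cell $x$ and $b$ near cell $x'$, Lemma 1(ii) gives

$$\begin{aligned}(\mathcal G-\mathcal G_+)(a,b)&=-\big(U(a)+O(\varepsilon)\big)\,M_xM_{x'}^{-1}\Pi_{x'}\,\big(V(b)+O(\varepsilon)\big),\\(\mathcal G-\mathcal G_-)(a,b)&=\big(U(a)+O(\varepsilon)\big)\,(1-\Pi_x)M_xM_{x'}^{-1}\,\big(V(b)+O(\varepsilon)\big).\end{aligned}\tag{18}$$

Use the first line for $x\le x'$ and the second for $x\ge x'$. In two dimensions $\|1-\Pi_x\|=\|\Pi_x\|$, so

$$|\mathcal G(a,b)|\le Ce^{-\gamma|x-x'|}+C\begin{cases}\|\Pi_{x'}\|\,W_2(M_{x'}M_x^{-1},u_x),&x\le x',\\ \|\Pi_x\|\,W_1(M_xM_{x'}^{-1},u_{x'}),&x\ge x'.\end{cases}$$

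The matrices $V(b_e)U(a_e)$ of one cell span all real $2\times2$ matrices, since $(\mathcal A_1,\mathcal B_1)$ has a nondegenerate distribution. The first line of (18) with $x=x'$ therefore implies

$$\|\Pi_x\|\le C+C\sum_{e\in{\rm cell}\ x}|\mathcal G(a_e,b_e)| .$$

Now take $s=s_-$. Removing the last cell from $W_i$ changes it by a bounded factor and makes it independent of that cell. We can then integrate $|\delta_e+c_e|^{-s}$ over $\delta_e$, obtaining at most $C_\sigma$, and apply (8) to the remaining weight.

**Gaussian disorder.** Applying Lemma 3 to each of the $3\nu L$ bonds in turn, we conclude that

$$\mathbb E|\mathcal G(a,b)|^s\le C_\sigma(1+\varrho)^{3\nu L}e^{-\sigma^6|x(a)-x(b)|} \tag{19}$$

for $a$ and $b$ in cells $0,\dots,L+1$.

**Counting states.** Take $a$ in the middle cell, and let $\psi(b)=\mathcal G(a,b)$ for $b$ in cells $1,\dots,L$, and zero otherwise. The identity $\mathcal G(D_0+\delta)=1$ gives

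$$|a\rangle=-H\psi+\psi_\partial . \tag{20}$$

Here $H$ has the full disorder. The vector $\psi_\partial$ has boundedly many nonzero entries, each a sum of values $\mathcal G(a,b)$ with $b$ in cell $0$ or $L+1$.

Let $\Theta=1_{[-E,E]}(H)$. Then $\|\Theta|a\rangle\|\le E\|\psi\|+\|\psi_\partial\|$. Since this norm is also at most 1,

$$N(E)\le\mathbb E\|\Theta|a\rangle\|^s\le C_\sigma(1+\varrho)^{3\nu L}\big(E^s+e^{-\sigma^6L/2}\big). \tag{21}$$

Choose $L=\lceil2\sigma^{-6}\ln(1/E)\rceil$. The number $\varrho$ is smaller than any power of $\sigma$, so $N(E)\le C_\sigma E^{\,s_--\sigma^4}$. This completes the proof of Theorem 1. ∎

*Proof of Theorem 2.* In a semiconducting tube, $G=\langle e^{ik\cdot(a-b)}/P\rangle$ decays exponentially in both directions. Take $R=\varepsilon/\sigma$ with $\varepsilon$ small and fixed. When all $|\xi_e|\le R$, the Neumann series gives $|\mathcal G(a,b)|\le Ce^{-\gamma|x(a)-x(b)|}$.

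Apply Lemma 3 with $s=1-e^{-R^2/8}$, so that $\varrho=Ce^{-R^2/8}$. Then (19) and (21) hold with $\sigma^6$ replaced by $\gamma/2$. The choice $L=\lceil C\ln(1/E)\rceil$ gives $N(E)\le C_\sigma E^{\,s-C\varrho}$, which proves the theorem. ∎

## 4. Site disorder effects

Wegner's estimate [14] bounds the DOS by the maximum of the probability density of $\delta U_i$. For any $U_s>0$ and any $\sigma$, it gives

$$\frac{N(E)}{2E}\le\frac1{\sqrt{2\pi}\,U_s}.$$

Site disorder therefore removes the divergence. The next result shows that it does not change the exponent above the energy scale $U_s$.

**Theorem 3.** The bounds of Theorems 1 and 2 hold uniformly for $0\le U_s\le E/4$. In particular, in a metallic tube with small fixed $\sigma$, the DOS averaged over $[-4U_s,4U_s]$ is

$$U_s^{-\kappa\sigma^2+O(\sigma^4)}\qquad(U_s\to0).$$

*Proof.* Let $\mathcal U$ be the site potential. The vectors $\psi$ of Secs. 3.5 and 3.6 depend only on the bond disorder. Conditionally on it, $\mathbb E\|\mathcal U\psi\|^2=U_s^2\|\psi\|^2$.

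For the lower bound, use trial states for which the hopping part of $H$ gives norm at most $\frac12E\|\psi\|$. With probability at least $\frac34$ we also have $\|\mathcal U\psi\|\le2U_s\|\psi\|$, and hence $\|H\psi\|\le E\|\psi\|$.

For the upper bound, (20) gains the term $\mathcal U\psi$. Its conditional $s$th moment is at most $U_s^s\|\psi\|^s$, so (21) changes only by a constant factor. ∎

This confirms, for metallic tubes with weak bond disorder, the suggestion in [2] that a large DOS can persist when both kinds of disorder are present.

## 5. Summary

We have proved that weak Gaussian bond disorder produces a power-law divergence of the DOS at the Fermi energy in every metallic nanotube. The exponent is $\kappa(t_s/t)^2$ to leading order. For armchair tubes $\kappa$ is given by (3). For other metallic tubes it is defined by (12) and is at least the explicit average (1). That average grows logarithmically with the circumference, which resembles the growth of the coupling behind Gade's singularity in two dimensions [15]. In semiconducting tubes any such exponent is exponentially small. Site disorder leaves a peak of height $U_s^{-\kappa\sigma^2+O(\sigma^4)}$.

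The results hold for a fixed tube and sufficiently small $t_s/t$, and do not describe the regime $t_s\sim t$ of the numerical peak in [2]. The factor $E^{-\kappa\sigma^2}$ becomes large only when $\ln(1/E)\gg\sigma^{-2}$. Our result is therefore compatible with the flat DOS seen in [2] at weak disorder, and with the logarithm of [5,6] at intermediate energies.

## References

[1] R. Saito, G. Dresselhaus, and M. S. Dresselhaus, *Physical Properties of Carbon Nanotubes* (Imperial College Press, London, 1998).

[2] K. Harigaya, "Electronic states of metallic and semiconducting carbon nanotubes with bond and site disorder", cond-mat/9902109.

[3] F. J. Dyson, Phys. Rev. **92**, 1331 (1953).

[4] T. P. Eggarter and R. Riedinger, Phys. Rev. B **18**, 569 (1978).

[5] P. W. Brouwer, C. Mudry, and A. Furusaki, Phys. Rev. Lett. **84**, 2913 (2000).

[6] M. Titov, P. W. Brouwer, A. Furusaki, and C. Mudry, Phys. Rev. B **63**, 235318 (2001).

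[7] O. Motrunich, K. Damle, and D. A. Huse, Phys. Rev. B **63**, 224204 (2001).

[8] M. Kotowski and B. Virág, Commun. Math. Phys. **352**, 905 (2017).

[9] F. Dorsch and H. Schulz-Baldes, arXiv:1907.11492.

[10] J. De Moor, C. Sadel, and H. Schulz-Baldes, arXiv:2303.09816.

[11] J.-B. Touchais, P. Simon, and A. Mesaros, arXiv:2304.04808.

[12] C. Sadel and H. Schulz-Baldes, Ann. Probab. **38**, 2224 (2010).

[13] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[14] F. Wegner, Z. Phys. B **44**, 9 (1981).

[15] R. Gade, Nucl. Phys. B **398**, 499 (1993).
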